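# The Parameterized Complexity of Envy-Free Cake Cutting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cake can always be cut into intervals, one per agent, so that no agent envies another. If the cake is a path with uniformly valued edges, such a division can be computed in polynomial time when the number of agents or the number of edges is constant. It has been open whether fixed-parameter algorithms exist, and W[1]-hardness cannot be expected for a problem that always has a solution. We introduce PPAD[1], a counterpart of W[1] for total search problems, and prove that the problem, with unary utilities, is PPAD[1]-complete under each of the two parameters. Under the sharp form of the exponential time hypothesis for PPAD, this excludes running time $f(k)N^{o(k/\log k)}$ for parameter $k$ and input size $N$. The same lower bound holds for connected EF1 allocations among $k$ agents and for Nash equilibria of bimatrix games with $k$ rows.

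## 1 Introduction

Cake cutting is the basic model for sharing a divisible resource among agents who value its parts differently. Its central fairness notion is *envy-freeness*: no agent should prefer the share of another. Stromquist (1980) proved that this is achievable even when every share must be a single interval. His proof is topological and gives no efficient algorithm.

Deligkas, Eiben, Ganian, Hamm and Ordyniak (2022) studied the computational problem for a cake formed by the edges of a graph, each of which is uniform for every agent. On a path, this is classical cake cutting with piecewise constant valuations. Their algorithms solve it in polynomial time for any fixed number of agents or edges, but the exponent grows with that number. They asked whether this growth can be avoided and singled out paths, where a solution always exists and the usual tools for lower bounds fail. They also asked whether a negative answer would need a version of the W-hierarchy for total search problems.

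**Our Contributions.** We answer both questions for paths. We define a class PPAD[1], which relates to PPAD as W[1] relates to NP. Our main result is that finding an envy-free division of a path is **PPAD[1]-complete** when parameterized by the number of agents (Theorem 7), and also when parameterized by the number of edges (Theorem 13). Hardness holds even for inverse-polynomial envy. In particular, and without any assumption, one parameterization is fixed-parameter tractable on unary inputs if and only if the other is.

Two further results support the choice of class. No problem in PPAD[1] is W[1]-hard unless the nondeterministic exponential time hypothesis fails (Proposition 2). On the other hand, a fixed-parameter algorithm for a PPAD[1]-hard problem would solve End-of-Line, the problem that defines PPAD, in subexponential time. Our reductions increase the parameter only linearly, so they exclude time $f(k)N^{o(k/\log k)}$ for every problem in Table 1 (Theorem 3).

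| Problem | Parameter $k$ | Known exponent of $N$ | Our result |
|---|---|---|---|
| Envy-free division of a path | agents | $O(k)$ | PPAD[1]-complete (Th. 7) |
| Envy-free division of a path | edges | $O(k^2)$ | PPAD[1]-complete (Th. 13) |
| Connected EF1 on a path | agents | $O(k)$ | PPAD[1]-hard (Cor. 11) |
| Bimatrix Nash equilibrium | rows | $O(k)$ | PPAD[1]-hard (Th. 16) |

*Table 1: Overview of the results. Membership in PPAD[1] is proved for utilities written in unary.*

The last row answers a question of Hermelin, Huang, Kratsch and Wahlström (2010). They asked whether the $N^{O(k)}$ algorithm of Lipton, Markakis and Mehta (2003) can be made fixed-parameter.

**Related Work.** PPAD-hardness of connected cake cutting was first shown for non-additive preferences (Deng, Qi and Saberi 2012). The closest results to ours concern additive valuations. Kawase, Roy and Sanpui (2026) proved PPAD-completeness, also for EF1, using polynomially many agents and edges. Mackenzie and Suzuki (2026) proved it for approximate envy-freeness with thirteen agents whose valuations are described succinctly. These results do not determine how the exponent grows with either parameter.

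Our construction shares with that of Kawase et al. the encoding of numbers by displaced cuts, and the reading of a cut by two agents who each compare two distant pieces. Mackenzie and Suzuki also store functions in densities. Our additional ingredients allow an arbitrary system of $k$ tabulated functions to be stored with $O(k)$ agents, or on $O(k)$ edges. For membership, we use market prices to reduce an instance with arbitrarily many agents to a fixed-point problem of dimension $O(k^2)$.

The definition of PPAD[1] follows the machine view of W[1] (Chen, Flum and Grohe 2005), and its link to exponential time follows the idea of miniaturization (Downey et al. 2003). Ganian et al. (2026) give a different parameterized framework for local search.

## 2 Preliminaries and Problem Definition

**Notation.** We write $[q]=\{0,\dots,q-1\}$, and $\operatorname{clip}_J(t)$ for the point of an interval $J$ nearest to $t$. The input size is $N$ and the parameter is $k$. The letter $g$ denotes a computable function that may change between occurrences. *Fpt time* means time $g(k)N^{O(1)}$.

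**Path Cutting.** We identify a path with $m$ edges with $[0,m]$. Each of $n$ agents $a$ has a nonnegative integer utility $u_a(e)$ for each edge $e$, written in unary and spread uniformly over $e$. An *allocation* consists of $n-1$ cuts and a bijection between the agents and the resulting intervals, called *pieces*. Its *envy* is the largest amount by which an agent values some piece above her own. The problem EF-PC asks for an allocation with envy $0$. Endpoints have no value, so it does not matter whether they may be shared.

**Reductions.** An *fpt-reduction* between parameterized search problems maps instances to instances with parameter at most $g(k)$, and maps every solution back to a solution, both in fpt time. It is *linear* if both maps take polynomial time and the new parameter is $O(k)$.

**The Class PPAD[1].** Two maps $S,P\colon V\to V$ define a digraph with an arc $u\to v$ whenever $u\ne v$, $S(u)=v$ and $P(v)=u$. Suppose that the vertex $0$ has an outgoing arc and no incoming arc. A *solution* is another vertex whose in-degree and out-degree differ. In End-of-Line, $S$ and $P$ are given by Boolean circuits (Papadimitriou 1994).

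A *table program* of length $k$ over the alphabet $[q]$ has registers $r_1,\dots,r_k$. Each register is an input or is defined by a lookup $r_i=T_i(r_j,r_{j'})$, where $j,j'<i$ and $T_i\colon[q]^2\to[q]$ is listed explicitly. Some registers are outputs. Deciding whether a table program can output $1$ is W[1]-complete: this is a constraint satisfaction problem with $k$ variables, and a $k$-clique can be checked with $O(k^2)$ lookups.

In *Table End-of-Line* (TEoL), $V=[q]^d$, and $S$ and $P$ are given by table programs whose total length is the parameter. **PPAD[1]** is the class of parameterized search problems that fpt-reduce to TEoL.

Tables of any constant arity can be simulated over an alphabet of size $q^{O(1)}$. Whenever we enlarge an alphabet, we make the new vertices isolated, at the cost of $O(d)$ lookups.

Call a function *table-computable* if, after preprocessing in fpt time, it can be evaluated in $g(k)$ steps. A step is a read from a precomputed array, or an arithmetic operation, rounding or comparison on rationals with $g(k)\log N$ bits.

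**Observation 1.** *A table-computable function has a table program of length $g(k)$ that can be constructed in fpt time.*

Indeed, write all numbers in a base exceeding $N$ and all array lengths, and use schoolbook arithmetic. Implement a branch by evaluating both sides and selecting one.

**Sperner's Lemma.** Let $\Delta=\{w\in\mathbb R_{\ge0}^d:\sum_h w_h=1\}$. Color the vertices of its Kuhn triangulation of mesh $1/M$ so that a vertex of color $h$ has $w_h>0$. The path-following proof of Sperner's lemma gives an End-of-Line graph whose solutions identify simplices with all $d$ colors. Its vertices are encoded by $O(d)$ integers bounded by $M+d$, and $S$ and $P$ use $g(d)$ arithmetic steps and color queries (Papadimitriou 1994; Etessami and Yannakakis 2010).

**Hypotheses.** Let $s$ be the number of nodes in the circuits of an End-of-Line instance. The *exponential time hypothesis (ETH) for PPAD* says that, for some $c$, there is no algorithm with running time $O(2^{s/\log^c s})$ (Babichenko, Papadimitriou and Rubinstein 2016; Rubinstein 2016). Its *sharp form*, the direct analogue of the usual ETH, excludes time $O(2^{\delta s})$ for some $\delta>0$.

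## 3 Fixed Points with Few Variables

We first relate PPAD[1] to the hypotheses above, and then derive the fixed-point problem used in all our reductions. The following adapts an argument of Megiddo and Papadimitriou (1991).

**Proposition 2.** *If a problem in PPAD[1] is W[1]-hard under fpt Turing reductions, then for every $\delta>0$ unsatisfiability of 3-CNF formulas with $\nu$ variables can be certified in nondeterministic time $O(2^{\delta\nu})$.*

*Proof.* Sparsify the formula into $2^{\delta\nu/2}$ formulas with $O(\nu)$ clauses (Impagliazzo, Paturi and Zane 2001). Splitting the clauses into $\kappa$ groups turns each formula into a $\kappa$-Clique instance of size $2^{O(\nu/\kappa)}$. Run the assumed reduction, and answer each query by guessing and checking a solution of the corresponding TEoL instance. Such a solution always exists. Take $\kappa$ to be a large constant. ∎

**Theorem 3.** *Suppose that TEoL has a linear reduction to a problem $\Pi$.*

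1. *Under the sharp ETH for PPAD, $\Pi$ cannot be solved in time $f(k)N^{o(k/\log k)}$ for any $f$.*
2. *Under the ETH for PPAD, $\Pi$ cannot be solved in time $2^{2^{k^{o(1)}}}N^{k^{1-\delta}}$ for any $\delta>0$.*

*Proof.* For $2\le\kappa\le s$, we turn an End-of-Line instance of size $s$ into a TEoL instance with parameter $O(\kappa\log\kappa)$ and alphabet size $2^{O(s/\kappa)}$.

At a constant factor in size, assume fan-in and fan-out at most two. Order each circuit topologically, with inputs first and outputs last. Split it into $O(\kappa)$ segments of at most $b=\lceil s/\kappa\rceil$ nodes, giving inputs and outputs their own segments. A *word* consists of $2b$ bits.

We evaluate the segments in order. Once a dyadic interval $J$ of segments has been evaluated, we store the values of the wires leaving its nodes, sorted by target, in $|J|$ words. For $|J|=1$ this takes one lookup. Otherwise the list is a merge of two earlier lists in a fixed pattern, so each of its words depends on at most four earlier words. All lists together cost $O(\kappa\log\kappa)$ lookups.

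The segments preceding a given segment form $O(\log\kappa)$ dyadic intervals. In each of their lists, the wires entering the segment are consecutive and lie in at most two words. We collect these wires in one word with $O(\log\kappa)$ lookups, and evaluate the segment with one more.

For the first claim, take $\kappa$ constant. The assumed algorithm solves End-of-Line in time $O(2^{\delta s})$, where $\delta\to0$ as $\kappa\to\infty$. For the second, take $\kappa=\lceil\log^C s\rceil$. The running time becomes
$$2^{s^{o(1)}}\cdot 2^{O((s/\kappa)(\kappa\log\kappa)^{1-\delta})},$$
which is $O(2^{s/\log^c s})$ for any given $c$ once $C$ is large. ∎

In *Table Fixed Point* (TFP), we are given a positive integer $L$ and, for $i=1,\dots,k$, two indices $a(i),b(i)$ and a table $\varphi_i\colon\{0,\dots,2L\}\to\{0,\dots,L\}$. We interpolate $\varphi_i$ linearly and extend it by constants outside $[0,2L]$. The task is to find $\xi\in\mathbb Q^k$ with
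$$|\xi_i-\varphi_i(\xi_{a(i)}+\xi_{b(i)})|\le1\qquad\text{for all }i.$$

**Theorem 4.** *TEoL has a linear reduction to TFP.*

We first embed the graph in the plane, as Chen and Deng (2009) do for PPAD. We then spread each coordinate over $O(k)$ variables in a way that tolerates errors. Fix a TEoL instance on $[q]^d$ and identify its vertex set with $[q^d]$. We may assume that $q$ is odd and exceeds a suitable absolute constant. Put $M=q^{d+1}$.

**Lemma 5.** *In polynomial time, one can construct a table program of length $O(k)$ that computes labels $\ell_1(X),\ell_2(X)\in\{0,1\}$ from the base-$q$ digits of $X\in[M]^2$, with these properties:*

1. *$\ell_c(X)=1$ if $X_c=0$, and $\ell_c(X)=0$ if $X_c=M-1$.*
2. *If both labels take both values on a set of $\ell_\infty$-diameter at most $1$, then $\lfloor X_1/q\rfloor$ is a solution for every $X$ in that set.*

*Proof.* Tile $[0,q^d]^2$ by unit squares. Route each arc $u\to v$ from tile $(u,u)$ along row $u$ to tile $(v,u)$, and then along column $v$ to tile $(v,v)$. Only the arc leaving $u$ moves along row $u$, and only the arc entering $v$ moves along column $v$. Hence each side of a tile is crossed at most once.

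We define a continuous map $F$ from the tiled square to $\mathbb R^2$. At a grid point, $F_c$ is $1$ if the $c$-th coordinate is zero, and $-1$ otherwise. Along a side, $F$ moves linearly between its values at the endpoints. If a route crosses the side, $F$ additionally makes one full turn around the boundary of $[-1,1]^2$. We orient this turn to add $1$ to the winding number around the tile being entered. It then subtracts $1$ for the tile being left.

Without these turns, tile $(0,0)$ has winding number $1$. Every other tile has winding number $0$, since one coordinate of $F$ is constantly $-1$ on its boundary. With the turns, the winding number is therefore nonzero exactly for the tiles $(u,u)$ where $u$ is a solution.

The restriction of $F$ to the boundary of a tile has one of constantly many types. For each type, fix a rational piecewise linear extension to the tile, without zeros if the winding number is $0$. Then $F$ has an absolute Lipschitz constant, and its norm on tiles of winding number $0$ is at least an absolute positive constant.

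Set $\ell_c(X)=1$ exactly when $F_c(X/q)>0$. No route crosses the outer boundary, so the first property holds for large $q$. In the situation of the second property, $\|F(X/q)\|=O(1/q)$, so the tile containing $X/q$ belongs to a solution.

The type of tile $(i,j)$ is determined by a constant number of comparisons among $0$, $i$, $j$, the arc leaving $j$ and the arc entering $i$. The labels depend only on this type and on the last digits of $X_1$ and $X_2$. Thus $O(k)$ lookups suffice. ∎

*Proof of Theorem 4.* We describe $O(k)$ gates of the form $x=\varphi(x'+x'')$. Unary gates are obtained by taking $x'=x''$. Each $\varphi$ has values in $[0,q^2]$, is constant on either side of $[0,2q^2]$, and is linear between consecutive multiples of $1/400$. Scaling by $400$ and rounding the table entries gives a TFP instance. Its solutions satisfy every gate up to an error of $\eta=1/200$.

*Lookups.* A lookup $T(r,r')$ takes two gates. The first maps the $1/4$-neighborhood of each $j\in[q]$ to $qj$. The second adds $r'$ and maps the $1/4$-neighborhood of $qj+j'$ to $T(j,j')$. If both inputs are within $\eta$ of symbols, the output is within $\eta$ of the correct symbol.

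*Coordinates.* We use the reflected Gray code. A string $(\gamma_0,\dots,\gamma_d)\in[q]^{d+1}$ represents the number whose $i$-th digit from the left is $\gamma_i$ if $\sum_{j<i}\gamma_j$ is even, and $q-1-\gamma_i$ otherwise. Decoding takes $O(d)$ lookups.

Let $Z$ equal $0$ within distance $1/4$ of each even integer in $[0,q]$, equal $q$ within distance $1/4$ of each odd one, and be linear in between. For each of the two coordinates, introduce variables $t_0,\dots,t_d$ with gates $t_{i+1}=Z(t_i)$.

As in the sampling technique of Daskalakis, Goldberg and Papadimitriou (2009), we read the digits several times. For $\nu=1,\dots,5$, *reading $\nu$* computes
$$\gamma_i=\sum_{j=1}^{q-1}\operatorname{clip}_{[0,1]}\bigl(80(t_i-j-\nu/40)\bigr)$$
for all $i$ and both coordinates. The ramps of these five staircases are disjoint and lie in the intervals $[j,j+1/4]$ with $1\le j\le q-1$. A reading is *good* if no $t_i$ of either coordinate lies on one of its ramps.

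Consider one coordinate. If no $t_i$ lies in an interval $[j,j+1/4]$ as above, all readings agree. Otherwise take the first such $t_i$. All later variables are within $\eta$ of $q$ if $j$ is odd, and within $\eta$ of $0$ if $j$ is even. So this coordinate spoils at most one reading. The others differ only in $\gamma_i\in\{j-1,j\}$, and their later digits are all $q-1$ for odd $j$ and all $0$ for even $j$. These two strings represent consecutive numbers.

Hence at least three readings are good, and their points form a set of diameter at most $1$. Moreover, if $t_0$ is within $\eta$ of $0$ or of $q$, every reading of that coordinate is $0$ or $M-1$, respectively.

*Feedback.* Apply the program of Lemma 5 to each reading and clip its outputs to $[0,1]$. For coordinate $c$, let $\sigma_c$ be the sum of the five outputs for $\ell_c$, computed by four gates. Close the system with the gate
$$t_0=\operatorname{clip}_{[0,q]}(t_0+\sigma_c-5/2).$$

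Suppose that all good readings have $\ell_c=1$. Then $\sigma_c\ge3-9\eta$, and the last gate forces $|t_0-q|\le\eta$. This gives $X_c=M-1$ and hence $\ell_c=0$, a contradiction. Symmetrically, the good readings cannot all have $\ell_c=0$. By Lemma 5, any good reading yields a solution. ∎

Our applications need the tables in concave form.

**Observation 6.** *On $[0,2L]$ we can write $\varphi_i=\psi_i^+-\psi_i^-$, where $\psi_i^\pm$ are concave, take integer values at integers, and are affine on each $[j,j+1]$ with slope in $[0,5L^2]$. Each of their affine pieces, extended to $[0,2L]$, takes values in $[0,11L^3]$.*

*Proof.* Let $\psi_i^-(0)=0$, give $\psi_i^-$ slope $2L(2L-j)$ on $[j,j+1]$, and put $\psi_i^+=\varphi_i+\psi_i^-$. The slopes of $\varphi_i$ lie in $[-L,L]$, which gives concavity and the bounds on slopes. An affine piece is nonnegative by concavity, and its value at $2L$ is at most $L+5L^2\cdot2L$. ∎

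## 4 Instances with Few Agents

**Theorem 7.** *EF-PC parameterized by the number of agents is PPAD[1]-complete. Moreover, TFP has a linear reduction to finding an allocation with envy at most $1$.*

In our reduction, every cut stays close to a prescribed position, and its displacement carries a number. Each piece adds a prescribed term to the displacement. The main difficulty is that we cannot impose the order of the agents, so we must show that *every* allocation with small envy behaves in this way. We give the construction in a form that also serves Section 5.

**The Cells.** Fix a TFP instance and put $W=200L^3$. We form a row of $r=O(k)$ cells by concatenating $2k$ blocks $B_i^+,B_i^-$. From left to right, block $B_i^\pm$ contains:

1. Four *input cells*. They read $B_{a(i)}^+,B_{a(i)}^-,B_{b(i)}^+,B_{b(i)}^-$ and have coefficients $\theta=\frac18,-\frac18,\frac18,-\frac18$, respectively.
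2. A *table cell*.
3. A private *sensor*, consisting of two adjacent cells, for each cell that reads this block.
4. A *reset cell*. It reads its own block and has coefficient $\theta=-1$.

Three *spacer* cells follow each input cell, table cell, sensor and reset cell. Input and reset cells are *readers*. All other cells are *ordinary*.

An ordinary cell $p$ carries a function $G_p$ on $[0,2L]$. It is $8\psi_i^\pm$ for the table cell of $B_i^\pm$, and $0$ otherwise. Let $\mathcal G_p$ be either $\{G_p\}$ or the set of affine pieces of $G_p$. In this section we make the first choice, but Lemmas 8–10 hold for both. We extend all these functions by constants outside $[0,2L]$. They are nondecreasing, have values in $[0,88L^3]$, and satisfy $G_p=\min_{G\in\mathcal G_p}G$.

**The Agents.** Each ordinary cell $p$ has a *team*, consisting of three agents for every $G\in\mathcal G_p$. Each reader has a *left* and a *right* agent. Let $n\ge2r$ be the number of agents, and append $n-r$ *pool* cells.

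Put $\Lambda=2500nW$, and let cell $p$ occupy $[(p-1)\Lambda,p\Lambda]$ for $p=1,\dots,n$. For $p\le r$, its *zone* $Z_p$ is the cell enlarged by $\Lambda/10$ on each side, within the cake. Its *core* is $[(p-\frac12)\Lambda,(p-\frac12)\Lambda+W]$. The pool zone is $Z_*=[(r-\frac1{10})\Lambda,n\Lambda]$.

Each agent's density is the sum of a *base density* and a *correction*. Both are zero where not specified.

- A team agent for $G\in\mathcal G_p$ has base density $1$ on $Z_p\cup Z_*$. Her correction is $G'(t)$ at $(p-1)\Lambda+t$ for $0<t<2L$, and $-G(2L)/W$ on the core of $p$.
- Let $p$ be a reader with coefficient $\theta$ and sensor $(j,j+1)$. Its left agent has base density $1$ on $Z_p\cup Z_j$ and $4/5$ on $Z_*$. Her correction is $\theta$ on $[j\Lambda-W,j\Lambda+W]$ and $-\theta$ on the core of $j$.
- Its right agent has base density $1$ on $Z_p\cup Z_{j+1}$ and $4/5$ on $Z_*$. Her correction is $-\theta$ on $[j\Lambda-W,j\Lambda+W]$ and $\theta$ on the core of $j+1$.

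All densities are nonnegative multiples of $1/W$ and have integer breakpoints. A correction changes the value of any interval by at most $2W$.

Put $\varepsilon=1/(200rL^2)$. We obtain an EF-PC instance of polynomial size by turning the intervals between consecutive breakpoints into edges and multiplying all values by $W/\varepsilon$. Envy at most $1$ in that instance gives envy at most $\varepsilon$ for the densities above.

Fix an allocation with envy at most $\varepsilon$. Let $I_p$ be its $p$-th piece from the left, with right endpoint $p\Lambda+x_p$. We call $x_p$ a *displacement*. Thus $x_0=x_n=0$.

**Lemma 8.** *Every displacement satisfies $|x_p|\le\Lambda/100$.*

*Proof.* In this proof we rescale to $\Lambda=1$ and use only base densities. With respect to these, the envy is at most $\rho=1/(500n)$, since before rescaling it is at most $4W+\varepsilon\le5W$. We ignore intersections of length zero.

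We first claim that some piece meets $Z_*$ in length at least $1-2\rho$. Suppose not. In particular, no piece contains a pool cell.

Assume that a piece $I$ meets the zone of an ordinary cell $p$ in length at least $1-\rho$. Some agent of its team holds neither $I$ nor a piece with the left end of $Z_*$ in its interior. Her piece is worth at least $1-2\rho$ to her. But it either lies in $Z_*$ and is too short, or misses $Z_*$ and is worth at most $0.2+\rho$. So no such $I$ exists. In particular, no piece contains an ordinary cell.

Assume next that a piece contains a reader $p$. One of the two agents of $p$ holds a different piece, worth at least $1-\rho$ to her. Her three zones are separated by whole ordinary cells, so her piece meets only one of them. It has length at most $0.1$ in $Z_p$, less than $1-\rho$ in her sensor zone, and less than $1-2\rho$ in $Z_*$. This is impossible.

Thus each of the $n$ cells has a cut in its interior. There are only $n-1$ cuts, which proves the claim.

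It follows that each team agent gets value at least $1-3\rho$, and each agent of a reader gets at least $\frac45(1-4\rho)>\frac34$. Call a piece *late* if it lies in $[r-\frac34,n]$, and *early* otherwise. Every late piece has length at least $1-4\rho$, whoever holds it. Since $(n-r+1)(1-4\rho)>n-r+\frac34$, there are at most $n-r$ late pieces, and hence at least $r$ early ones.

Each early piece is of one of three kinds:

- It meets $Z_*$. Then it covers at least $0.65$ of cell $r$.
- It misses $Z_*$ and meets two zones of its holder. Then it covers more than half of each of three spacers.
- It misses $Z_*$ and meets exactly one zone $Z_p$ of its holder. Then it covers at least $0.75-0.2$ of cell $p$.

Two pieces cannot both cover more than half of the same cell. So there are exactly $r$ early pieces, each covers more than half of exactly one of the first $r$ cells, and the second kind does not occur. In particular, for each $p<r$ there is a piece $J_p$ whose holder has the zone $Z_p$ and draws all her value from it.

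Let $p$ be a reader with sensor $(j,j+1)$. One of its agents holds $J_p$, say the left one; the other case is symmetric. Then $J_j$ is held by the team of $j$, so $|J_j\cap Z_j|\ge1-3\rho$. The left agent's envy bound gives $|J_p\cap Z_p|\ge1-4\rho$. Hence the right agent gets value at least $1-5\rho$.

All $n$ pieces therefore have length at least $1-5\rho$. Their lengths sum to $n$, so each cut is within $5n\rho=1/100$ of its prescribed position. ∎

Write $\bar x_j=\operatorname{clip}_{[-W,W]}(x_j)$, and define *errors* $e_p$ by
$$x_p=x_{p-1}+e_p+\begin{cases}G_p(x_{p-1})&\text{if $p$ is ordinary},\\ \theta\bar x_j&\text{if $p$ is a reader with coefficient $\theta$ and sensor $(j,j+1)$},\\0&\text{if $p$ is a pool cell}.\end{cases}\tag{1}$$

**Lemma 9.** *Every error satisfies $|e_p|\le6\varepsilon$.*

*Proof.* By Lemma 8, $I_p$ lies in $Z_p$ and contains its core for $p\le r$. The remaining pieces, the *pool pieces*, lie in $Z_*$. Integrating the densities gives the following values.

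- A team agent for $G\in\mathcal G_p$ values $I_p$ at $|I_p|-G(x_{p-1})$, and each pool piece at its length.
- Both agents of a reader $p$ value $I_p$ at $|I_p|$. The left agent values $I_j$ at $|I_j|+\theta\bar x_j$, and the right agent values $I_{j+1}$ at $|I_{j+1}|+\theta\bar x_j$.

For each agent, the pieces just listed have base value at least $0.98\Lambda$, and all others at most $0.82\Lambda$. So she holds a listed piece.

Let $\Lambda+\lambda$ be the length of a longest pool piece. We show that $|e_p-\lambda|\le3\varepsilon$ for all $p$. Pool pieces are held by team agents, so their errors lie in $[\lambda-\varepsilon,\lambda]$.

For an ordinary cell $p$, choose $G\in\mathcal G_p$ with $G(x_{p-1})=G_p(x_{p-1})$. One of the three agents for $G$ holds a pool piece, so $e_p\le\lambda+\varepsilon$. If any agent of the team holds $I_p$, then also $e_p\ge\lambda-\varepsilon$, because her function is at least $G_p$. This settles all ordinary cells outside sensors.

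Now let $p$ be a reader, and suppose that its left agent holds $I_p$; the other case is symmetric. Then its right agent holds $I_{j+1}$, and the team of $j$ holds $I_j$. Their envy bounds, together with $e_{j+1}\le\lambda+\varepsilon$, give
$$\lambda-\varepsilon\le e_j\le e_p+\varepsilon\le e_{j+1}+2\varepsilon\le\lambda+3\varepsilon.$$
This settles the remaining cells.

It remains to prove $|\lambda|\le3\varepsilon$. Suppose that $\lambda>3\varepsilon$, so that all errors are positive. Consider a block that starts with a nonnegative displacement. Its input cells contribute at least $-W/2$, and its table cell at least $0$. At the sensor of its reset cell we thus have $x_j\ge-W$, and so $x_j-\bar x_j\ge0$. By (1), the block ends with a positive displacement. Induction over the blocks and then the pool gives $x_n>0$, a contradiction.

If $\lambda<-3\varepsilon$, all errors are negative. A block that starts with a nonpositive displacement has $x_j\le W/2+88L^3\le W$, and so $x_j-\bar x_j\le0$. The same induction gives $x_n<0$, again a contradiction. ∎

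**Lemma 10.** *Let $z_i^\pm$ be the displacement at the right end of the table cell of $B_i^\pm$. Then $\xi_i=(z_i^+-z_i^-)/8$ solves the TFP instance.*

*Proof.* The absolute errors of the first $r$ cells sum to at most $\delta=6r\varepsilon$. Suppose that a block starts with displacement at most $\delta$ in absolute value. Then all its sensors have $|x_j|\le W/2+88L^3+2\delta\le W$, so $\bar x_j=x_j$. Its reset cell cancels the displacement at the corresponding sensor exactly, and the block ends with a displacement that is a sum of errors. By induction, all blocks have these properties.

Each sensor of $B_i^\pm$ has displacement within $\delta$ of $z_i^\pm$. The displacement just before the table cell of $B_i^\pm$ is therefore within $3\delta$ of $s_i=\xi_{a(i)}+\xi_{b(i)}$. The map $t\mapsto t+8\psi_i^\pm(t)$ is $41L^2$-Lipschitz, so
$$|z_i^\pm-s_i-8\psi_i^\pm(s_i)|\le124L^2\delta.$$
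Subtracting the two estimates and dividing by $8$ gives $|\xi_i-\varphi_i(s_i)|\le31L^2\delta<1$. ∎

With $\mathcal G_p=\{G_p\}$ there are at most $3r=O(k)$ agents. This proves the hardness claims of Theorem 7.

An allocation of indivisible goods is *EF1* if any envy can be removed by deleting one good from the envied bundle. For goods on a path, an EF1 allocation into intervals always exists (Igarashi 2023).

**Corollary 11.** *TFP has a linear reduction to finding a connected EF1 allocation of goods on a path with additive utilities, parameterized by the number of agents.*

*Proof.* Split each edge of the instance above into $N$ equal goods. Each good is worth at most $1$ to every agent, so an EF1 allocation has envy at most $1$. ∎

**Membership.** We prove a more general statement that is also needed in Section 5. An agent who values nothing accepts any piece, so we may replace her utilities and assume that everyone values some edge.

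Fix positive edge *prices* that sum to $n$ and have a common denominator with $g(k)\log N$ bits. Spread each price uniformly over its edge. Fix also positive integers $n_1,\dots,n_d$ with sum $n$, where $d\le g(k)$. A point $w\in\Delta$ defines a partition into $d$ consecutive *groups* of pieces, in which group $h$ has $n_h$ pieces of price $nw_h/n_h$ each.

Let $D_h(w)$ be the number of agents whose leftmost favorite piece lies in group $h$. A *balanced choice* consists of a point $w$ and a favorite piece for each agent, such that exactly $n_h$ agents choose from group $h$. The chosen pieces need not be distinct.

**Lemma 12.** *Suppose that, for every computable $g$, the map $D$ is table-computable on points with $g(k)\log N$ bits. Then finding a balanced choice fpt-reduces to TEoL.*

*Proof.* We interpolate demand counts and apply Hall's theorem, in the spirit of Igarashi and Meunier (2021). Let $M=N^{g(k)}$ be large. Extend $D$ from the vertices of the Kuhn triangulation of mesh $1/M$ to a map $\bar D$ that is affine on each simplex. Then $\bar D$ is table-computable and $g(k)nM$-Lipschitz. Its coordinates sum to $n$, and $\bar D_h(w)=0$ whenever $w_h=0$.

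Color $w$ with the least $h$ such that $\bar D_h(w)\ge n_h$. This is a Sperner coloring. Apply Sperner's lemma on a sufficiently finer triangulation, still of mesh $N^{-g(k)}$. By Observation 1, we obtain a TEoL instance whose solutions yield a point $w$ with $\bar D_h(w)>n_h-1/d$ for all $h$.

Let $\Sigma$ be a simplex of the coarser triangulation that contains $w$. Since $D$ is integral, every set $T$ of groups satisfies $\sum_{h\in T}D_h\ge\sum_{h\in T}n_h$ at some vertex of $\Sigma$. By Hall's theorem, we can select a piece for each agent, with exactly $n_h$ selections from group $h$, such that each selected piece is a favorite of its agent at some vertex of $\Sigma$. At $w$, each agent's selection falls short of her best value by at most $N^{g_1(k)}/M$, where $g_1$ does not depend on $M$.

Fix these selections and, for each cut, an edge containing it at $w$. Subject to these locations, all values are affine in $w$. Minimizing the largest shortfall is thus a linear program with $d+1$ variables. Its coefficients have $g(k)\log N$ bits, independently of $M$. By Cramer's rule, its optimum is zero or at least $N^{-g_2(k)}$, where $g_2$ does not depend on $M$ either. For $M>N^{g_1(k)+g_2(k)}$ the optimum is zero, and solving the program gives a balanced choice. ∎

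To finish the proof of Theorem 7, take uniform prices, $d=n$ and all $n_h=1$. Arrays of prefix sums make $D$ table-computable, and a balanced choice is an envy-free allocation.

## 5 Instances with Few Edges

**Theorem 13.** *EF-PC parameterized by the number of edges is PPAD[1]-complete. Moreover, TFP has a linear reduction to finding an allocation with envy at most $1$.*

The proof has three steps. We first store the tables in the set of agents instead of along the path. For membership, we then reduce the dimension of the search space, and finally show how to count demand with few lookups.

**Hardness.** Use the construction of Section 4, letting $\mathcal G_p$ be the set of affine pieces of $G_p$. There are $O(kL)$ agents. The correction of each team agent is now constant on $[(p-1)\Lambda,(p-1)\Lambda+2L]$. All agents together therefore have $O(1)$ breakpoints in each of the first $r$ cells, and none in the pool except the right end of $Z_r$. The path has $O(k)$ edges, and Lemmas 8–10 complete the reduction.

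**Market Prices.** Now let the path have $k$ edges. We contract edges that nobody values; they can later be added to an adjacent piece.

Give each agent one unit of money and compute an equilibrium of the linear Fisher market whose goods are the edges. This takes polynomial time (Devanur et al. 2008). It gives positive prices with sum $n$ and a way for all agents to spend their money such that:

- each edge receives exactly its price;
- agent $a$ spends only on edges attaining $\beta_a=\max_e u_a(e)/\operatorname{price}(e)$.

In a connected component of the spending graph, the prices sum to an integer, and their ratios are products of at most $k$ ratios of utilities. Hence the prices have $g(k)\log N$ bits.

The *coordinate* of a point is the price of the path to its left. Call an index $j\in\{0,\dots,n\}$ *free* if it is within $2k+1$ of the coordinate of a vertex. List the free indices as $0=j_0<\dots<j_d=n$, and put $n_h=j_h-j_{h-1}$. This defines $d=O(k^2)$ groups.

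**Lemma 14.** *In every balanced choice for these prices and groups, each group with $n_h\ge2$ lies within a single edge.*

*Proof.* Let $H$ be the set of pieces of price greater than $1$. Let $E'$ be the set of edges that meet some piece in a part of price greater than $1$.

An agent $a$ who spends on $E'$ values some piece above $\beta_a$, so all her favorites lie in $H$. At least $\operatorname{price}(E')$ agents spend on $E'$. Since $H$ is a union of groups, exactly $|H|$ agents choose from it. Thus $|H|\ge\operatorname{price}(E')$.

An edge outside $E'$ contains no whole piece of $H$. It therefore overlaps at most two such pieces, each in a part of price at most $1$. Hence
$$\sum_{I\in H}(\operatorname{price}(I)-1)\le\operatorname{price}(E')+2k-|H|\le2k.$$
Over all pieces, the numbers $\operatorname{price}(I)-1$ sum to zero. Every partial sum thus lies in $[-2k,2k]$, so the $j$-th cut has coordinate within $2k$ of $j$.

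A vertex in the interior of group $h$ has coordinate between $j_{h-1}-2k$ and $j_h+2k$. If $n_h\ge2$, this makes an index strictly between $j_{h-1}$ and $j_h$ free, a contradiction. ∎

The pieces within each group are therefore interchangeable, and a balanced choice gives an envy-free allocation.

**Counting Demand.** To apply Lemma 12, we must evaluate $D$ without examining the agents one by one. We combine the rounding method of Frank and Tardos (1987) with a multilevel structure of the kind used in range searching (Chazelle, Sharir and Welzl 1992).

**Lemma 15.** *The map $D$ satisfies the assumption of Lemma 12.*

*Proof.* Call a piece a *candidate* if it has a vertex in its interior, or if it is the leftmost piece of its group contained in some edge. There are at most $t=(d+1)k$ candidates, and they can be listed from $w$ in $g(k)$ steps. Every leftmost favorite is a candidate. The agents whose leftmost favorite is $I$ are those who prefer $I$ strictly to all earlier candidates and weakly to all later ones.

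For two candidates we can write $u_a(I)-u_a(I')=\langle h_a,z\rangle$. Here $z\in\mathbb Q^5$ consists of $1$ and the positions of the four endpoints within their edges. The vector $h_a\in\mathbb Z^5$ depends only on $a$ and these four edges, and $\|h_a\|_\infty\le N$.

Let $\mathcal F$ consist of the sets $\{a:\langle h_a,z\rangle\ge0\}$ and their complements, over all $z\in\mathbb R^5$ and all choices of four edges. By the standard bound for hyperplane arrangements, $\mathcal F$ has $O(k^4(|Y|+1)^5)$ distinct intersections with any set $Y$ of agents, and it can be listed in polynomial time. It suffices to locate a set in this list from $z$, and to compute the size of the intersection of $t$ listed sets.

*Locating a set.* Put $Q=20N$. Scale $z$ so that $\|z\|_\infty=1$, and round it to a point $\tilde z$ on the grid of mesh $Q^{-6}$. By Dirichlet's theorem, there are an integer $1\le\alpha\le Q^5$ and $v\in\mathbb Z^5$ with $\|\alpha\tilde z-v\|_\infty\le1/Q$. We read them from a precomputed array.

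The vector $z'=\alpha z-v$ has norm at most $2/Q$, so $|\langle h_a,z'\rangle|<1$. Thus $\langle h_a,z\rangle$ has the sign of the integer $\langle h_a,v\rangle$ if that is nonzero, and otherwise the sign of $\langle h_a,z'\rangle$. Every coordinate in which $z$ is $0$ or $\pm1$ vanishes in $z'$. Repeating the procedure with $z'$ therefore reaches zero within five rounds. The resulting vectors $v$ have $O(\log N)$ bits. Together with the four edges they determine the set, whose index we read from another array.

*Intersecting sets.* Put $\tau=\max\{2,\lceil n^{1/t}\rceil\}$. For a nonempty set $X$ of agents, greedily choose sets $Y_1\subseteq\dots\subseteq Y_{t+1}\subseteq X$ such that $Y_i$ meets every set $(S\triangle S')\cap X$ of size greater than $|X|/\tau^i$, where $S,S'\in\mathcal F$. There are polynomially many such sets, so $|Y_i|=O(\tau^i\log N)$.

For $S\in\mathcal F$, take the first member of $\mathcal F$ that agrees with $S$ on $Y_i$, and let $S_i$ be its intersection with $X$. Put $S_0=\emptyset$. Since $\tau^{t+1}>n$, we have $S_{t+1}=S\cap X$, and so
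$$\mathbf 1_{S\cap X}=\sum_{i=1}^{t+1}\bigl(\mathbf 1_{S_i\setminus S_{i-1}}-\mathbf 1_{S_{i-1}\setminus S_i}\bigr).\tag{2}$$

Call the nonempty sets in the $i$-th term, over all $S$, the *children of $X$ of level $i$*. They have size at most $|X|/\tau^{i-1}$, because $S_i$ and $S_{i-1}$ agree on $Y_{i-1}$ for $i\ge2$. They are determined by $S\cap Y_i$, so their number is $O(k^4(\tau^i\log N)^5)$.

Build the tree of children to depth $t$, starting from the set of all agents. Along a branch with levels $i_1,i_2,\dots$ we have $\prod_j\tau^{i_j-1}\le n$, and hence $\prod_j\tau^{i_j}\le n\tau^t\le2^tn^2$. Summing over the sequences of levels bounds the size of the tree by
$$g(k)\,n^{10}(\log N)^{5t}\le g(k)N^{11}.$$

At each node, store its size and the decomposition (2) for every $S\in\mathcal F$. This takes fpt time. Applying (2) successively to $t$ given sets expresses the size of their intersection as a signed sum of at most $(2t+2)^t$ stored sizes. Each is found with $O(t)$ reads. ∎

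Lemmas 12, 14 and 15 establish membership and complete the proof of Theorem 13.

## 6 Games with Few Rows

Storing a table as an envelope of affine functions is also useful outside fair division.

**Theorem 16.** *TFP has a linear reduction to finding a Nash equilibrium of a bimatrix game, parameterized by the number of rows. This holds even if the row player's payoffs are $0$ or $1$ and the column player's payoffs are integers written in unary.*

*Proof.* We build a unit vector game (Savani and von Stengel 2016) and use the familiar device of a large penalty that equalizes probabilities (Daskalakis, Goldberg and Papadimitriou 2009).

There are rows $(i,0)$ and $(i,1)$ for $i=1,\dots,k$. For a mixed strategy $\sigma$ of the row player, put
$$\mu_i=\sigma_{i,0}+\sigma_{i,1},\qquad \xi_i=kL\sigma_{i,1},\qquad s_i=\xi_{a(i)}+\xi_{b(i)}.$$
Each column is labeled with a row. The row player gets $1$ if her row is the label of the column played, and $0$ otherwise. With $K=48k^2L^5$, the columns are as follows.

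- For each affine piece $A$ of $\psi_i^+$, a column labeled $(i,0)$ pays the column player $-K\mu_i-A(s_i)$.
- For each affine piece $A$ of $\psi_i^-$, a column labeled $(i,1)$ pays him $-K\mu_i-A(s_i)-\xi_i$.

Here $A$ is affine on all of $\mathbb R$. The payoffs are therefore affine in $\sigma$, and evaluating them at pure strategies gives a matrix of polynomially bounded integers.

Fix an equilibrium, and let $\Psi_{i,c}$ be the best payoff of a column labeled $(i,c)$. Every row in the support has positive payoff, so some column with its label is played. Hence $\sigma_{i,c}>0$ implies that $\Psi_{i,c}$ is maximal.

Apart from the term $-K\mu_i$, each column's payoff lies in $[-12kL^3,0]$. So $\mu_i>0$ implies $\mu_i\le\mu_j+12kL^3/K$ for all $j$. It follows that $|kL\mu_i-L|\le1/(4L)$ for all $i$, and thus $0\le s_i\le2L+1/(2L)$.

On $[0,2L]$, the minimum of the affine pieces of $\psi_i^\pm$ is $\psi_i^\pm$ itself. Beyond $2L$ it is the last piece, and the slopes of the two last pieces differ by at most $L$. Therefore
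$$\bigl|(\Psi_{i,1}-\Psi_{i,0})-(\varphi_i(s_i)-\xi_i)\bigr|\le\tfrac12.$$

If $\sigma_{i,1}>0$, this gives $\xi_i\le\varphi_i(s_i)+\frac12$; otherwise $\xi_i=0\le\varphi_i(s_i)$. If $\sigma_{i,0}>0$, it gives $\xi_i\ge\varphi_i(s_i)-\frac12$; otherwise $\xi_i=kL\mu_i\ge L-\frac14\ge\varphi_i(s_i)-\frac14$. So $\xi$ solves the TFP instance. ∎

The preprint of Hermelin et al. (2010) states an $\ell^{O(k^2)}N^{O(1)}$ algorithm for games in which the row player has $\ell$ distinct payoffs, and our games have $\ell=2$. Their proof enumerates classes of columns with equal payoffs for the row player. It does not count the choice of a column within a class, which is where our tables are stored. Their bound is valid when $\ell$ also bounds the number of distinct payoffs of the column player.

## 7 Concluding Remarks

Envy-free division of a path is complete for the same parameterized class of total search problems under both of its natural parameters. By Theorems 4 and 7, TFP is complete for this class as well, and it offers a simple starting point for further reductions. Market equilibria with few goods are a natural next target.

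We leave open whether the factor $\log k$ in Theorem 3 can be removed, and whether membership extends to utilities written in binary. We also do not know whether games with few rows lie in PPAD[1]. Checking a best response in such a game involves many inequalities, each of which may depend on all $k$ variables. Could this problem be complete for a higher level of a hierarchy above PPAD[1]?
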